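\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Diffusion coefficients from signal fluctuations:\\
Exact theory for molecules that translate and rotate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The widths of the peaks recorded by a fixed probe reflect the motion
  of the molecules passing beneath it. For non-circular molecules that
  translate and rotate, their distribution has been described only by
  superposing two limiting solutions, which gives access to the
  rotational diffusion coefficient only if rotation is fast. Here we
  solve the combined problem. For rectangular molecules we prove that
  the distribution fixes both diffusion coefficients uniquely, at every
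  aspect ratio and every ratio of the coefficients, and we give the
  inversion procedure. We derive how the effective detection radius
  approaches its limit for fast rotation. We also obtain the
  distribution of interpeak times for arbitrary shapes, whose tail is
  controlled by a rotation-dependent capacity of the molecule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The growth of molecular layers depends on how fast adsorbed molecules
move and reorient.\cite{Barth} If they are too fast to be imaged, one
can hold the tip of a scanning tunneling microscope at rest and record
the peaks that they produce in the current.\cite{Lozano,Ikonomov} The
distribution of peak widths is called the residence time distribution
(RTD), and that of the gaps between peaks the interpeak time
distribution (ITD). For circular molecules both yield the translational
diffusion coefficient $D$.\cite{HISM}

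Hahne and Maass\cite{HM} carried the method over to rectangular
molecules with a rotational diffusion coefficient $D_\varphi$. They
calculated the RTD for pure translation and for pure rotation. For the
combined motion they considered a description with a time-independent
absorbing boundary to be unavailable. Instead they superposed the two
limiting solutions, with a fitted weight and with an effective radius
$R_{\rm eff}$ taken from simulations. This gives $D_\varphi$ when
rotation is fast enough to create a second shoulder in the RTD. The ITD
of rectangles was left open and approximated by that of a disc of equal
area. Later work dealt with moving tips\cite{HRM} and with tip-molecule
forces.\cite{SRM} To our knowledge the combined motion has remained
unsolved.

In this work we treat it without assuming a separation of time scales.
Section~\ref{sec:general} gives the exact RTD for arbitrary shapes. In
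Sec.~\ref{sec:rect} we make it explicit for rectangles and prove our
main result: the RTD determines $D$ and $D_\varphi$ uniquely, with or
without a second shoulder. The law for $R_{\rm eff}$ is derived in
Sec.~\ref{sec:fast} and the ITD in Sec.~\ref{sec:itd}. Discrete
reorientation jumps are covered in Sec.~\ref{sec:conclusions}.

We start from a frame attached to the molecule. Such frames were used
for pure rotation in Ref.~\onlinecite{HM}, and they are familiar from
reactions between anisotropic particles.\cite{Solc,Plunkett} The
operator that results also describes quantum waveguides with a constant
twist,\cite{EK,BKRS} where the role of the inscribed disc at strong
twisting has been noted.\cite{Krejcirik}

\section{Model}\label{sec:model}

A molecule has a rigid footprint $\Omega$ of area $|\Omega|$, enclosed
by a piecewise smooth simple curve without cusps. Its rotation center
lies inside $\Omega$ and serves as the origin. The smallest and largest
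distances of the boundary from it are $r_{\min}<r_{\max}$. The center
position $\mathbf R$ and the orientation $\varphi$ diffuse independently
with coefficients $D>0$ and $D_\varphi\ge0$, and we write
$\beta=D_\varphi/D$. As in Ref.~\onlinecite{HM}, the probe is pointlike
and the molecules do not interact. They form an ideal gas of number
density $\rho$.

Seen from a molecule, the probe is located at the point
$\bx=(x,y)=r(\cos\theta,\sin\theta)$ obtained by rotating $-\mathbf R$
through $-\varphi$. The Laplacian is invariant under rotations. Hence
the generator $D\nabla_{\mathbf R}^2+D_\varphi\partial_\varphi^2$ acts
on functions of $\bx$ as
\begin{equation}\label{eq:L}
 \mathcal L=D\nabla^2+D_\varphi\partial_\theta^2
 =\nabla\cdot\mathsf A\nabla\,,\qquad
 \mathsf A=D\,\mathsf 1+D_\varphi\,\bx^\perp\otimes\bx^\perp\,,
\end{equation}
where $\bx^\perp=(-y,x)$, and the second form uses
$\nabla\cdot\bx^\perp=0$. So $\bx(t)$ is itself a diffusion process, and
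the molecule covers the probe when $\bx(t)$ lies in the \emph{fixed}
domain $\Omega$. The operator $-\mathcal L$ is symmetric, with energy
\begin{equation}\label{eq:E}
 \En[u]=\int\dd^2x\,\bigl[D|\nabla u|^2+D_\varphi(\partial_\theta u)^2\bigr]\,.
\end{equation}

A standard counting argument removes the need for a penetration depth.
In a stationary family of time intervals, let $n(t)\,\dd t$ be the
number per unit time with lengths in $(t,t+\dd t)$. In an interval of
length $t'>t$, the instants followed by at least a further time $t$ fill
a set of measure $t'-t$. The mean number of intervals containing $[0,t]$
is therefore $\int_t^\infty(t'-t)\,n(t')\,\dd t'$, so that
\begin{equation}\label{eq:count}
 n(t)=\frac{\dd^2}{\dd t^2}
 \bigl\langle\text{number of intervals containing }[0,t]\bigr\rangle\,.
\end{equation}

A residence interval is a maximal period during which a given molecule
covers the probe. At low coverage these are the peaks of the signal. We
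define the RTD $\Psi(t)$ as their number per unit width, divided by the
sum of all widths, so that $\int_0^\infty t\,\Psi(t)\,\dd t=1$. Unlike
the number of peaks, this sum is insensitive to unresolved short events.

\section{RTD for molecules with arbitrary shapes}\label{sec:general}

Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $-\mathcal L$ in
$\Omega$ with absorbing boundary, $u_k$ the normalized eigenfunctions,
and $c_k=\int_\Omega u_k$. The survival probability of $\bx(t)$,
integrated over all starting points, is
$Q(t)=\sum_kc_k^2\ee^{-\lambda_kt}$. On average $\rho Q(t)$ molecules
cover the probe throughout $[0,t]$. Equation~(\ref{eq:count}) thus gives
\begin{equation}\label{eq:psi}
 \Psi(t)=\frac{Q''(t)}{|\Omega|}
 =\frac1{|\Omega|}\sum_{k\ge1}c_k^2\lambda_k^2\,\ee^{-\lambda_kt}\,.
\end{equation}
The ground state is positive, so the tail decays with the rate
$\lambda_1$. For $t\to0$ we will show that
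\begin{equation}\label{eq:short}
 \Psi(t)\sim\frac{P}{2\sqrt\pi\,|\Omega|}\,t^{-3/2}\,,\qquad
 P=\oint_{\partial\Omega}\dd l\,\sqrt{D+D_\varphi(\bn\cdot\bx^\perp)^2}\,,
\end{equation}
with $\bn$ the outward normal. The corresponding law for the ``heat
content'' $Q$ is known for smooth boundaries\cite{BG} and for the
Laplacian in polygons.\cite{BS} Since we need corners and a variable
$\mathsf A$ together, we include a derivation.

Expansion of $1-v$ in the $u_k$ shows that, for $s>0$,
\begin{equation}\label{eq:M}
 M(s)\equiv\min_{v=1\text{ on }\partial\Omega}
 \Bigl\{\En[v]+s\int_\Omega v^2\Bigr\}
 =\sum_k\frac{c_k^2\,s\lambda_k}{s+\lambda_k}
 =-s\int_0^\infty\dd t\,\ee^{-st}Q'(t)\,.
\end{equation}
For an upper bound take $v=\exp(-\sqrt s\,d/\sigma)$, where $d(\bx)$ is
the distance from the boundary and $\sigma(\bx)>0$ is smooth. Integration
across the boundary layer, in which the corners contribute $O(1)$, gives
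\[
 \limsup_{s\to\infty}\frac{M(s)}{\sqrt s}\le
 \frac12\oint\dd l\,\Bigl(\sigma+\frac{\bn\cdot\mathsf A\bn}{\sigma}\Bigr)\,.
\]
The right side tends to $P$ as $\sigma$ approaches
$(\bn\cdot\mathsf A\bn)^{1/2}$ on the boundary.

For a lower bound let $\mathbf F$ be a smooth vector field with
$\mathbf F\cdot\mathsf A^{-1}\mathbf F\le1$. Then
$\nabla v\cdot\mathsf A\nabla v+sv^2\ge\sqrt s\,\mathbf F\cdot\nabla(v^2)$.
We integrate this for the minimizer and use $s\int v^2\le M$, which
yields
\[
 M(s)\,\bigl(1+s^{-1/2}\max|\nabla\cdot\mathbf F|\bigr)
 \ge\sqrt s\oint\dd l\;\mathbf F\cdot\bn\,.
\]
The choice $\mathbf F=\mathsf A\bn/(\bn\cdot\mathsf A\bn)^{1/2}$, cut off
near the corners and towards the interior, brings the last integral
arbitrarily close to $P$. Hence $M(s)\sim P\sqrt s$. As $-Q'$ is
monotone, Karamata's Tauberian theorem gives $-Q'(t)\sim P/\sqrt{\pi t}$.
As $Q''$ is monotone too, this relation may be
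differentiated,\cite{BGT} which proves Eq.~(\ref{eq:short}).

\section{RTD for rotating molecules with rectangular shapes}\label{sec:rect}

We now take $\Omega=(-a,a)\times(-b,b)$ with aspect ratio
$\alpha=a/b\ge1$. The functions $f_m(z)=\sin[m\pi(z+1)/2]$ are
orthonormal on $(-1,1)$, and we use the basis
$f_m(x/a)f_n(y/b)/\sqrt{ab}$. By reflection symmetry only odd $m$ and
$n$ contribute. For odd indices, elementary integration gives
$\int f_m'f_{m'}'=\mathsf K_{mm'}$, $\int z^2f_mf_{m'}=\mathsf X_{mm'}$
and $\int zf_mf_{m'}'=\mathsf N_{mm'}-\delta_{mm'}/2$, with
\begin{equation}\label{eq:elements}
\begin{gathered}
 \mathsf K_{mm'}=\frac{\pi^2m^2}{4}\,\delta_{mm'}\,,\qquad
 \mathsf X_{mm}=\frac13-\frac{2}{\pi^2m^2}\,,\qquad \mathsf N_{mm}=0\,,\\
 \mathsf X_{mm'}=\frac{32\,mm'}{\pi^2(m^2-m'^2)^2}\,,\qquad
 \mathsf N_{mm'}=\frac{2mm'}{m'^2-m^2}\qquad(m\ne m')\,.
\end{gathered}
\end{equation}
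With $\partial_\theta=x\partial_y-y\partial_x$, the energy (\ref{eq:E})
has the matrix
\begin{equation}\label{eq:H}
 \mathsf H=D\Bigl(\frac{\mathsf K\otimes\mathsf 1}{a^2}
 +\frac{\mathsf 1\otimes\mathsf K}{b^2}\Bigr)
 +D_\varphi\Bigl(\alpha^2\,\mathsf X\otimes\mathsf K
 +\alpha^{-2}\,\mathsf K\otimes\mathsf X
 +2\,\mathsf N\otimes\mathsf N-\frac12\Bigr)\,,
\end{equation}
and Eq.~(\ref{eq:psi}) becomes
\begin{equation}\label{eq:psirec}
 \Psi(t)=\mathbf e^{\mathsf T}\,\mathsf H^2\ee^{-\mathsf Ht}\,\mathbf e\,,
 \qquad e_{mn}=\frac{8}{\pi^2mn}\,.
\end{equation}

This formula can be evaluated by truncating $\mathsf H$. The basis is
complete in the energy norm, so the lowest eigenvalue of the truncations
decreases to $\lambda_1$, and
$\mathbf e^{\mathsf T}(\mathsf H+s)^{-1}\mathbf e$ converges for every
$s>0$. The spectral measures, which have mass at most one, then converge
on continuous functions vanishing at infinity. Among these is
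$\lambda^2\ee^{-\lambda t}$ for each $t>0$. For $D_\varphi=0$,
Eq.~(\ref{eq:psirec}) is, up to normalization, the solution of
Ref.~\onlinecite{HM} in the limit of zero penetration depth.

We write $\lambda_1=D\mu(\beta)$ and $P=\sqrt D\,p(\beta)$. On each edge,
$\ell=|\bn\cdot\bx^\perp|$ is the distance from the midpoint. With
$w=(1+\beta\ell^2)^{1/2}$, $\sinh A=a\sqrt\beta$ and
$\sinh B=b\sqrt\beta$, one finds
\begin{equation}\label{eq:p}
 p=\oint w\,\dd l=\frac{\sinh2A+\sinh2B+2A+2B}{\sqrt\beta}\,,\qquad
 \oint\frac{\dd l}{w}=\frac{4(A+B)}{\sqrt\beta}\,.
\end{equation}
The measurable combination $P^2/\lambda_1$ depends on the diffusion
coefficients only through $\beta$. It equals
$\Lambda(\beta)=p(\beta)^2/\mu(\beta)$.

\emph{For every rectangle, $\Lambda'(\beta)>0$ for all $\beta\ge0$, and
$\Lambda\to\infty$ for $\beta\to\infty$. The amplitude of the power law
and the decay rate of the tail therefore determine both coefficients,}
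\begin{equation}\label{eq:inv}
 \beta=\Lambda^{-1}\!\bigl(P^2/\lambda_1\bigr)\,,\qquad
 D=\frac{P^2}{p(\beta)^2}\,,\qquad D_\varphi=\beta D\,.
\end{equation}

Both $p$ and $\mu$ increase with $\beta$, so the proof has to compare
their growth rates. Let $k_0^2=\mu(0)=(\pi^2/4)(a^{-2}+b^{-2})$. The
eigenvalue $\mu$ is simple, and the Hellmann-Feynman formula gives
$\mu'=\int(\partial_\theta u_1)^2$. Consequently
$\mu-\beta\mu'=\int|\nabla u_1|^2\ge k_0^2$. Moreover
$2\beta p'=\oint(w-1/w)\,\dd l$. Together these relations give
\begin{equation}\label{eq:crit}
 \beta\,\frac{\Lambda'}{\Lambda}\ge\frac{k_0^2}{\mu}-\frac1F\,,\qquad
 F\equiv\frac{\oint w\,\dd l}{\oint\dd l/w}=1+\frac{g(A)+g(B)}{4(A+B)}\,,
\end{equation}
where $g(A)=\sinh2A-2A$. For $\beta>0$ it remains to show that
$\mu/k_0^2<F$.

Two trial functions bound $\mu$. The lowest basis function gives
\begin{equation}\label{eq:gamma}
 \mu\le k_0^2+\gamma\beta\,,\qquad
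 \gamma=\Bigl(\frac{\pi^2}{12}-\frac12\Bigr)(\alpha^2+\alpha^{-2})-\frac12\,.
\end{equation}
Since $\gamma<(\pi^2/12-1/2)\alpha^2$ and $k_0^2>\pi^2/4b^2$, we have
$\gamma/k_0^2<(1/3-2/\pi^2)a^2<2a^2/15$. The ground state of the
inscribed disc does not depend on $\theta$ and gives $\mu\le j^2/b^2$,
where $j=2.4048\ldots$ is the first zero of $J_0$. With $z=a\sqrt\beta$
we obtain
\begin{equation}\label{eq:mubounds}
 \frac{\mu}{k_0^2}<1+\frac{2z^2}{15}\qquad\text{and}\qquad
 \frac{\mu}{k_0^2}<\frac{4j^2}{\pi^2}<2.35\,.
\end{equation}

Next we show that $F>1+Y$, with $Y=2z^2/15$, for $0<z\le3.2$. This means
that $g(A)-4YA+g(B)-4YB>0$. Using $g(B)\ge4B^3/3$ and minimizing over
$B$, we get $g(B)-4YB\ge-\frac83Y^{3/2}>-\frac2{15}z^3$. So it suffices
that
\[
 \Phi(z)=g(A)-\frac8{15}z^2A-\frac2{15}z^3
\]
is positive, where $z=\sinh A$. We have $\Phi(0)=0$ and
\[
 \Phi'(z)=\frac{z^2}{15\cosh A}\,\bigl(52-16A\coth A-6\cosh A\bigr)\,.
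\]
The functions $A\coth A$ and $\cosh A$ increase, and at $z=3.2$ they are
below $1.97$ and $3.36$. The bracket thus exceeds $52-31.52-20.16>0$. By
the first bound in Eq.~(\ref{eq:mubounds}), $\mu/k_0^2<F$ for
$0<z\le3.2$.

By its definition $F$ increases with $\beta$. For $z>3.2$ it therefore
exceeds $1+2(3.2)^2/15>2.36$, and the second bound applies. At $\beta=0$
we have $\mu'=\gamma$, so that
\begin{equation}\label{eq:slow}
 \frac{\Lambda'(0)}{\Lambda(0)}=\frac{a^2-ab+b^2}{3}-\frac{\gamma}{k_0^2}
 >\Bigl(\frac14-\frac2{15}\Bigr)a^2>0\,.
\end{equation}
Finally, $p\to\infty$ while $\mu\le j^2/b^2$, so $\Lambda\to\infty$. This
completes the proof.

Uniqueness does not require the two asymptotic regimes to be resolved.
Suppose that two pairs $(D,D_\varphi)$ give proportional RTDs in some
time window. The function (\ref{eq:psi}) is analytic for $t>0$, so the
RTDs are proportional at all times, and by their normalization they are
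equal. Equation~(\ref{eq:inv}) then shows that the pairs coincide.

\section{Fast rotational diffusion}\label{sec:fast}

The effective radius of Ref.~\onlinecite{HM} is defined by
$\lambda_1=j^2D/R_{\rm eff}^2$. Its behavior for fast rotation is
governed by the length $\varepsilon=(D/D_\varphi)^{1/2}$. Let $\Omega$ be
a convex polygon that touches the circle $r=r_{\min}$ in $\nu$ equally
spaced points. Then, for $\varepsilon\to0$,
\begin{equation}\label{eq:reff}
 R_{\rm eff}=r_{\min}+\frac{2\ln2}{\nu}\,\varepsilon
 -\frac{\zeta(3/2)}{\sqrt{2\pi\nu}}\,
 \frac{\varepsilon^{3/2}}{r_{\min}^{1/2}}+o(\varepsilon^{3/2})\,,
\end{equation}
where $\zeta$ is Riemann's zeta function. A square has $\nu=4$. Every
other rectangle has $\nu=2$, with coefficients $0.693$ and $0.737$ that
do not depend on the aspect ratio. The derivation has three steps, of
which the first two hold for any footprint. We use $r_{\min}$ as the
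unit of length.

In the first step we reduce the eigenvalue problem to a radial one. Let
$u$ vanish outside $\Omega$, and let $\bar u(r)$ be its angular mean. We
call $r<1$ the free side, and put $u_*=u-\bar u$ there and $u_*=u$
elsewhere. Integrals of derivatives of $u_*$ are taken over each side
separately and then added. With $\En_*=\En[u_*]/D$, orthogonality of the
angular modes gives
\begin{equation}\label{eq:split}
 \frac{\En[u]}{D}=2\pi\int_0^1\bar u'^2r\,\dd r+\En_*\,,\qquad
 \int u^2=2\pi\int_0^1\bar u^2r\,\dd r+\int u_*^2\,.
\end{equation}
On each circle around the origin, $u_*$ either has zero mean or vanishes
somewhere. Wirtinger's inequality
$\int u_*^2\,\dd\theta\le4\int(\partial_\theta u_*)^2\dd\theta$ then yields
\begin{equation}\label{eq:wirt}
 \int u_*^2\le4\varepsilon^2\En_*\,.
\end{equation}

The profile $\bar u$ and the remainder $u_*$ are linked only through the
value $\bar u(1)$. Let $\Gamma$ be the minimum of $\En_*$ for
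$\bar u(1)=1$. If the term $\int u_*^2$ is dropped from
Eq.~(\ref{eq:split}), the Rayleigh quotient is minimized by
$\bar u=J_0(kr)$, where $k$ is the lowest root of
$J_0(k)=(2\pi/\Gamma)kJ_1(k)$. Restoring the term and using
Eq.~(\ref{eq:wirt}), we find $k^{-2}\le\mu^{-1}\le k^{-2}+4\varepsilon^2$.
Hence
\begin{equation}\label{eq:robin}
 R_{\rm eff}=1+2\pi/\Gamma+O(\Gamma^{-2}+\varepsilon^2)\,.
\end{equation}

In the second step we calculate $\Gamma$. In terms of
$\xi=(r-1)/\varepsilon$,
\begin{equation}\label{eq:stretch}
 \varepsilon\,\En_*=\int\dd\xi\,\dd\theta\;r\Bigl[(\partial_\xi u_*)^2
 +\Bigl(1+\frac{\varepsilon^2}{r^2}\Bigr)(\partial_\theta u_*)^2\Bigr]\,.
\end{equation}
In this step and the next, gradients and integrals refer to the flat
$(\xi,\theta)$ cylinder. Let $G$ be the image of $\Omega$ together with
the half cylinder $\xi<0$. Let $U$ be harmonic in $G$, zero on and beyond
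its boundary, and of the form $U=-\xi+\delta+o(1)$ for $\xi\to-\infty$.
The map $\ee^{\xi+i\theta}$ sends $G$, with the point $\xi=-\infty$ added,
to a simply connected domain. There $U$ is the Green function with pole
at the origin, and $\ee^\delta$ is the conformal radius. The nearest
boundary point has distance one, so the Schwarz lemma and Koebe's
one-quarter theorem\cite{Pommerenke} give $0<\delta\le\ln4$.

Apply Green's formula in $\xi>-\xi_0$, subtract the contribution of the
mean $\bar U=\delta-\xi$ on the free side, and let $\xi_0\to\infty$. For
any $v$ that vanishes outside $G$ and has $v_*$ of finite energy, this
gives
\begin{equation}\label{eq:green}
 \int\nabla U_*\cdot\nabla v_*=2\pi\,\bar v\big|_{\xi=0}\,,
 \qquad\text{in particular}\quad\int|\nabla U_*|^2=2\pi\delta\,.
\end{equation}
This energy is concentrated near $\xi=0$,
\begin{equation}\label{eq:decay}
 \int_{|\xi|>\xi_0}|\nabla U_*|^2\le2\pi\delta\,\ee^{-\xi_0}\,.
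\end{equation}
On the free side this holds because the modes of $U_*$ decay at least as
$\ee^{-|\xi|}$. On the other side, the energy $I(\xi_0)$ beyond $\xi_0$
satisfies
$I=-\int U\partial_\xi U\,\dd\theta\le
2\|\partial_\theta U\|\,\|\partial_\xi U\|\le-I'$ by Wirtinger's
inequality, with the norms taken on the circle $\xi=\xi_0$.

Let $\chi(r)$ rise smoothly from zero at $r\le1/4$ to one at $r\ge1/2$.
Where $\chi\ne0$, the weights in Eq.~(\ref{eq:stretch}) and $1/r$ equal
$1+O(\varepsilon|\xi|+\varepsilon^2)$. By Eqs.~(\ref{eq:green}) and
(\ref{eq:decay}), the trial function $u_*=\chi U_*/\delta$ gives
$\varepsilon\Gamma\le(2\pi/\delta)[1+O(\varepsilon)]$.

Conversely, take any $u$ with $\bar u(1)=1$ and set $v_*=\chi u_*$ in
Eq.~(\ref{eq:green}). The Cauchy-Schwarz inequality gives
\[
 2\pi\le\Bigl[\Bigl(\int\frac{\chi^2}{r}|\nabla U_*|^2\Bigr)^{1/2}
 +O(\varepsilon\sqrt\delta\,)\Bigr](\varepsilon\En_*)^{1/2}
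 =(2\pi\delta\,\varepsilon\En_*)^{1/2}\,[1+O(\varepsilon)]\,.
\]
Here the error term stems from $\nabla\chi=O(\varepsilon)$ and is bounded
with Wirtinger's inequality. We conclude that, for any footprint,
\begin{equation}\label{eq:Gamma}
 \frac{2\pi}{\Gamma}=\varepsilon\delta\,[1+O(\varepsilon)]\,,\qquad
 R_{\rm eff}=1+\varepsilon\delta+O(\varepsilon^2)\,.
\end{equation}

In the third step we evaluate $\delta$ for the polygon. An edge touching
the circle at the angle $\theta_k=2\pi k/\nu$ excludes from $G$ the needle
\[
 \xi\ge0\,,\qquad|\theta-\theta_k|\le h(\xi)
 =\arccos\frac1{1+\varepsilon\xi}\le\sqrt{2\varepsilon\xi}\,.
\]
All other edges lie at $\xi\ge{\rm const}/\varepsilon$. For
$\varepsilon\to0$ the needles shrink to slits. The cylinder $G_0$ with
these slits has, with $\omega=\xi+i\theta$, the solution
\begin{equation}\label{eq:U0}
 U_0=\frac2\nu\,\mathrm{Re}\,\mathrm{arcosh}\,\ee^{-\nu\omega/2}\,,\qquad
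 \delta_0=\frac{2\ln2}{\nu}\,,\qquad
 |\nabla U_0|^2=\frac1{|1-\ee^{\nu\omega}|}\,.
\end{equation}
This solution is classical. In fluid mechanics, $\delta_0$ is known as
the protrusion height of blade riblets.\cite{Bechert} We now show that
\begin{equation}\label{eq:delta}
 \delta=\delta_0-C\sqrt\varepsilon+o(\sqrt\varepsilon\,)\,,\qquad
 C=\frac\nu\pi\int_0^\infty\frac{\sqrt{2\xi}\,\dd\xi}{\ee^{\nu\xi}-1}
 =\frac{\zeta(3/2)}{\sqrt{2\pi\nu}}\,.
\end{equation}

Since $G\subset G_0$, we can use Eq.~(\ref{eq:green}) for $G_0$ with
$v=U$. The gradient of $U$ vanishes in the needles, so the
Cauchy-Schwarz inequality gives
$2\pi\delta\le2\pi\delta_0-\int_{\rm needles}|\nabla U_0|^2$. At fixed
$\xi>0$ the needles have the width $2h\sim2\sqrt{2\varepsilon\xi}$. By
Fatou's lemma the integral is at least $[2\pi C+o(1)]\sqrt\varepsilon$.
This is the upper bound in Eq.~(\ref{eq:delta}).

For the lower bound, let $W\ge0$ be the bounded harmonic function in
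$G_0$ with the values $f(\xi)=[2\xi/(\ee^{\nu\xi}-1)]^{1/2}$ on the slits.
These data are continuous up to the tips and vanish for $\xi\to\infty$,
so $W$ is uniformly continuous and vanishes for $\xi\to\infty$. Hence
$W-f\to0$ uniformly on the needle boundaries as $\varepsilon\to0$. There
Eq.~(\ref{eq:U0}) gives
$U_0\le h\,(\ee^{\nu\xi}-1)^{-1/2}\le\sqrt\varepsilon f$. On the other
edges $U_0$ is exponentially small. By the maximum principle,
$U_0-U\le\sqrt\varepsilon\,[W+o(1)]$ throughout $G$.

For $\xi\to-\infty$ the left side tends to $\delta_0-\delta$. The limit of
$W$ is the integral of $f$ over both faces of the slits with the harmonic
measure $|\nabla U_0|\,\dd\xi/2\pi$, and this integral equals $C$. This
proves Eq.~(\ref{eq:delta}), and with Eq.~(\ref{eq:Gamma}) it proves
Eq.~(\ref{eq:reff}).

Setting $R_{\rm eff}=r_{\min}$, as is done for fast rotation in
Ref.~\onlinecite{HM}, underestimates $D$ by the factor
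$(r_{\min}/R_{\rm eff})^2$. For continuous rotation the relative error
thus decays only as $(D_\varphi/D)^{-1/2}$. For rectangles it can also be
bounded at finite $\beta$. The trial function
$J_0(j[x^2/\eta^2+y^2]^{1/2}/b)$ on an inscribed ellipse of axis ratio
$\eta\in[1,\alpha]$ gives
\begin{equation}
 \frac{b^2}{R_{\rm eff}^2}\le\frac{1+\eta^{-2}}{2}
 +\beta b^2\,\frac{j^2+4}{24j^2}\,\bigl(\eta-\eta^{-1}\bigr)^2\,.
\end{equation}
For the $10\times5$ molecule of Ref.~\onlinecite{HM} at $D_\varphi/D=1$,
the choice $\eta=1.2$ shows that the error exceeds $9\%$.

\section{ITD for molecules with arbitrary shapes}\label{sec:itd}

Let $V(t)$ be the mean area swept by a footprint during $[0,t]$. The
number of molecules that touch the probe in this time is Poisson
distributed with mean $\rho V(t)$. As in the target annihilation
problem,\cite{Blumen} the signal therefore stays off with probability
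$\ee^{-\rho V(t)}$. By Eq.~(\ref{eq:count}), the ITD per unit observation
time is
\begin{equation}\label{eq:itd}
 n_{\rm off}(t)=\bigl[\rho^2V'(t)^2-\rho V''(t)\bigr]\ee^{-\rho V(t)}\,.
\end{equation}
This includes both returns of the same molecule and arrivals of new ones.
For $D_\varphi>0$ we will show that
\begin{equation}\label{eq:V}
 V'(t)\sim\frac{P}{\sqrt{\pi t}}\quad(t\to0)\,,\qquad
 V'(t)=4\pi D\,\mathcal N(t/\tau)+O(1/t)\quad(t\to\infty)\,,
\end{equation}
where
\begin{equation}\label{eq:cap}
 \mathcal N(z)=\int_0^\infty\frac{\ee^{-z\lambda}\,\dd\lambda}
 {\lambda(\pi^2+\ln^2\lambda)}\sim\frac1{\ln z}\,,\qquad
 \tau=\frac{\ee^{2\gamma_{\rm E}}R_{\rm cap}^2}{4D}\,,\qquad
 R_{\rm cap}=r_{\max}\,\ee^{-2\pi/\Gamma_{\rm o}}\,.
\end{equation}
Here $\gamma_{\rm E}$ is Euler's constant, and $\Gamma_{\rm o}$ is the
outer counterpart of $\Gamma$. It is the minimum of $\En_*$ over functions
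that vanish on $\Omega$ and have $\bar u(r_{\max})=1$, with $r>r_{\max}$ as
the free side. Inequality~(\ref{eq:wirt}) remains valid, because every
circle with $r<r_{\max}$ meets $\Omega$.

Without rotation, the expansion of $V$ in powers of $1/\ln t$ is due to
Spitzer\cite{Spitzer} and Le Gall.\cite{LeGall} Its expression by
Ramanujan's integral $\mathcal N$ was given for the disc by
Uchiyama.\cite{Uchiyama} What is new in Eq.~(\ref{eq:V}) is that the
effect of rotation on this whole series is contained in the single length
$R_{\rm cap}$.

To derive it, let $v_s(\bx)$ be the Laplace transform of the first-passage
time density from $\bx$ to $\Omega$. It solves $\mathcal Lv_s=sv_s$ outside
$\Omega$ and equals one on the boundary. Green's formula shows that
\[
 M_{\rm o}(s)\equiv s\int_0^\infty\dd t\,\ee^{-st}V'(t)
 =s\int v_s=\En[v_s]+s\int v_s^2
\]
is the minimum in Eq.~(\ref{eq:M}), now taken over the exterior of
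$\Omega$. The two bounds in Sec.~\ref{sec:general} involve only the
boundary layer, so again $M_{\rm o}\sim P\sqrt s$ for $s\to\infty$.

For small $s$, put $\kappa^2=s/D$ and first minimize at fixed
$c=\bar v(r_{\max})$. The radial profile on the free side is proportional
to $K_0(\kappa r)$ and contributes $DSc^2$, where
\[
 S=2\pi\kappa r_{\max}\frac{K_1(\kappa r_{\max})}{K_0(\kappa r_{\max})}
 =\frac{2\pi}{\ln(2/\kappa r_{\max})-\gamma_{\rm E}}+O(s)\,.
\]
The rest is $D$ times the minimum of $\En_*+\kappa^2\int v_*^2$. This is a
quadratic polynomial in $c$, equal to $\Gamma_{\rm o}(1-c)^2$ at $s=0$.
The admissible variations obey Eq.~(\ref{eq:wirt}). The coefficients of
the polynomial are therefore given by Neumann series in $s$ that converge
for $|s|<D_\varphi/4$. Minimization over $c$ now yields
\begin{equation}\label{eq:smalls}
 M_{\rm o}(s)=\frac{D}{1/S+1/\Gamma_{\rm o}}+O(s)
 =-\frac{4\pi D}{\ln(s\tau)}+O(s)\,.
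\end{equation}
Since the coefficients are analytic, this holds uniformly for small
complex $s$ with $|\arg s|<\pi$.

The boundary value problem for $v_s$ is uniquely solvable in the whole
plane cut along the negative axis, and there
$\mathrm{Im}\,M_{\rm o}=\mathrm{Im}\,s\int|v_s|^2$. A function that is
analytic in the cut plane, positive on the positive axis, and maps the
upper half plane into itself has the form
$m_0+m_1s+s\int m(\dd\lambda)/(s+\lambda)$ with a positive measure
$m$.\cite{SSV} Our two limits show that $m_0=m_1=0$. Thus
$V'(t)=\int\ee^{-\lambda t}m(\dd\lambda)$.

In particular $V'$ is monotone, and Karamata's theorem gives the first part
of Eq.~(\ref{eq:V}). By Stieltjes inversion of Eq.~(\ref{eq:smalls}), $m$
has for small $\lambda$ the density
$4\pi D/\{\lambda[\pi^2+\ln^2(\lambda\tau)]\}+O(1)$. Larger $\lambda$
contribute exponentially little for $t\to\infty$, and the second part
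follows.

These results modify the earlier description\cite{HISM,HM} in two ways.
First, the tail of the ITD is not exponential, but obeys
$\ln n_{\rm off}\sim-4\pi\rho Dt/\ln(t/\tau)$. Second, the relevant radius
is not the equal-area radius $R_{\rm cov}=(|\Omega|/\pi)^{1/2}$. By its
definition as a minimum, $\Gamma_{\rm o}$ cannot decrease with $\beta$, and
neither can $R_{\rm cap}$. At $\beta=0$, Eq.~(\ref{eq:green}) in the
conformal coordinate $\xi=\ln(r_{\max}/r)$ shows that $R_{\rm cap}$ is the
logarithmic capacity of $\Omega$. This capacity exceeds $R_{\rm cov}$ for
every shape except a disc.\cite{PS}

For fast rotation, the second step of Sec.~\ref{sec:fast} applies with
$\xi=(r_{\max}-r)/\varepsilon$ and with $G$ the image of the exterior. No
cutoff is needed, because $r\ge r_{\min}$ there. Hence
$R_{\rm cap}=r_{\max}-\varepsilon\delta+O(\varepsilon^2)$. For a rectangle,
$G$ increases as $\varepsilon\to0$ to a cylinder with four slits, and the
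conformal radii converge by Carath\'eodory's kernel
theorem.\cite{Pommerenke} The slits lie at the corner angles $\pm\pi q/2$
and $\pi\pm\pi q/2$, where $q=(2/\pi)\arctan(1/\alpha)$.

The starlike function $z(1-z^2)^{-q}(1+z^2)^{q-1}$ maps the unit disc onto
the plane with radial slits at these angles. At $z=\ee^{i\psi}$,
$0<\psi<\pi/2$, it equals $\ee^{i\pi q/2}/(2\sin^q\psi\cos^{1-q}\psi)$, so
the tips correspond to $\sin^2\psi=q$. Rescaling the tips to distance one
gives $\ee^\delta\to2q^{q/2}(1-q)^{(1-q)/2}$, that is,
\begin{equation}\label{eq:capfast}
 R_{\rm cap}=r_{\max}-\frac\varepsilon2
 \bigl[\ln4+q\ln q+(1-q)\ln(1-q)\bigr]+o(\varepsilon)\,.
\end{equation}

\section{Conclusions and discussion}\label{sec:conclusions}

In the frame of the molecule, simultaneous translation and rotation is a
diffusion problem with a fixed absorbing boundary. For rectangles this
gave the RTD (\ref{eq:psirec}), which contains no parameters besides the
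edge lengths, $D$ and $D_\varphi$. It replaces the superposition of
limiting solutions, and by Eq.~(\ref{eq:inv}) it determines both
coefficients at every ratio $D_\varphi/D$. The effective radius, previously
taken from simulations, follows from the lowest eigenvalue of $\mathsf H$,
and for fast rotation it obeys Eq.~(\ref{eq:reff}).

The ITD determines both coefficients for \emph{every} footprint admitted
in Sec.~\ref{sec:model}. Integrating Eq.~(\ref{eq:itd}) twice gives
$\ee^{-\rho V(t)}$, and $V(0)=|\Omega|$ fixes $\rho$. The law
$V\sim4\pi Dt/\ln t$, which by Ref.~\onlinecite{Spitzer} also holds for
$D_\varphi=0$, fixes $D$. The amplitude $P$ then fixes $D_\varphi$. It
increases strictly with $D_\varphi$, because $\bn\cdot\bx^\perp$ vanishes
identically only on a centered circle.

On a crystalline substrate, and in the simulations of
Ref.~\onlinecite{HM}, molecules reorient by finite jumps. Let $T$ be the
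rotation through the jump angle, with $T\Omega\ne\Omega$, and let
$w_\varphi$ be the jump rate in either direction. Equations~(\ref{eq:psi})
and (\ref{eq:M}) then hold with the rotational part of the energy replaced
by $w_\varphi\int_{\mathbb R^2}(u\circ T-u)^2$, where $u$ is continued by
zero outside $\Omega$. For $0\le u=1-v\le1$ this term is at most
$4w_\varphi|\Omega|$, so it does not affect the leading behavior of $M(s)$.
Consequently $P$ equals $\sqrt D$ times the perimeter, which fixes $D$.
The ground state is positive in $\Omega$ and zero outside, so it is not
invariant under $T$. Hence $\lambda_1$ increases strictly with $w_\varphi$,
and the RTD determines the jump rate as well.

Our results are analytical and have not been compared with simulated or
measured signals. Translation was treated as continuous throughout.
Equations~(\ref{eq:reff}) and (\ref{eq:capfast}) also assume continuous
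rotation, so they make no statement about the lattice simulations with ten
orientations in Ref.~\onlinecite{HM}. Successive correction terms in
Eq.~(\ref{eq:reff}) differ only by a factor of order
$(\varepsilon/r_{\min})^{1/2}$, and at moderate $D_\varphi/D$ the matrix
(\ref{eq:H}) should be used instead. Finally, uniqueness refers to exact
distributions. By Eq.~(\ref{eq:slow}), slow rotation changes
$P^2/\lambda_1$ by a relative amount of order $a^2D_\varphi/D$, and a
measurement must reach this accuracy to detect it.

\end{document}
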